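# Optimal-order approximation of pseudodifferential operators by sums of Gabor multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig proved that an operator with symbol in $M^{\infty,\infty}_s(\mathbb R^{2d})$, $s>2d$, can be approximated in operator norm by $O(N^{2d})$ Gabor multipliers with error $O(N^{2d-s})$. We show that the same number of multipliers, on the same lattice and with the same analysis window, achieves error $O(N^{d-s}\log^{10}N)$ on $L^2$ when the synthesis windows are suitably chosen. The exponent $d-s$ is optimal, even if all windows may depend on the operator. We also improve the exponent for the weighted Sjöstrand classes and on every modulation space $M^p$, $1<p<\infty$.

## 1. Introduction and results

Let $\pi(x,\xi)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$, and fix a lattice $\Lambda\subset\mathbb R^{2d}$. For windows $g,\gamma\in M^1(\mathbb R^d)$ and $c\in\ell^\infty(\Lambda)$, the associated Gabor multiplier is
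$$G_c^{g,\gamma}f=\sum_{\mu\in\Lambda}c(\mu)\langle f,\pi(\mu)g\rangle\,\pi(\mu)\gamma .$$
Let $\operatorname{Op}(\sigma)$ be the operator with Kohn–Nirenberg symbol $\sigma$. We use the symbol classes $M^{\infty,q}_s$ with norm
$$\|\sigma\|_{M^{\infty,q}_s}=\Big\|\langle\zeta\rangle^s\sup_z|V_\Phi\sigma(z,\zeta)|\Big\|_{L^q(d\zeta)},$$
where $\Phi$ is a Gaussian. Throughout, $1\le p,q\le\infty$ and
$$\alpha=\frac{s}{2d}-1+\frac1q>0,\qquad \beta=\Big|\frac1p-\frac12\Big|,\qquad \delta=\max\Big(0,\frac1q-\frac12\Big).$$
We fix $g\in M^1_{\langle\cdot\rangle^s}(\mathbb R^d)$ such that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval frame.

### Previous results

Gröchenig [1] expanded $\operatorname{Op}(\sigma)=\sum_\nu\pi(\nu)G^{g,g}_{c_\nu}$ and truncated the sum to $|\nu|\le N$. Each term is a Gabor multiplier with windows $g$ and $\pi(\nu)g$, so the truncation uses $n\asymp N^{2d}$ multipliers. For $q\in\{1,\infty\}$ he proved that the error is
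$$O\big(n^{-\alpha}\|\sigma\|_{M^{\infty,q}_s}\big)\tag{1}$$
on all unweighted modulation spaces.

Cordero, Gröchenig and Nicola [2] extended this truncation method to Fourier integral operators. Dörfler and Torrésani [3] introduced sums of multipliers with one analysis window and general synthesis windows, and studied approximation in the Hilbert–Schmidt norm. To my knowledge, (1) is the best previous operator-norm rate for these classes, for any choice of windows.

### New results

Put
$$\theta=\Big(\frac12-\beta\Big)\min\Big\{1,\frac{\alpha}{\beta+\delta}\Big\},$$
where the minimum is $1$ if $\beta+\delta=0$. Note that $\theta>0$ whenever $1<p<\infty$.

**Theorem 1.** For every $n\ge2$ and $\sigma\in M^{\infty,q}_s$ there are $c_1,\dots,c_n\in\ell^\infty(\Lambda)$ and windows $\gamma_1,\dots,\gamma_n$, each a finite linear combination of the $\pi(\nu)g$, $\nu\in\Lambda$, such that
$$\Big\|\operatorname{Op}(\sigma)-\sum_{j=1}^nG_{c_j}^{g,\gamma_j}\Big\|_{M^p\to M^p}\le C\,n^{-\alpha-\theta}(\log n)^{10}\,\|\sigma\|_{M^{\infty,q}_s}.$$
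The constant $C$ is independent of $n$ and $\sigma$. If $q\ge2$, the windows are independent of $\sigma$.

**Theorem 2.** For every $n\ge1$ there is a symbol with $\|\sigma\|_{M^{\infty,q}_s}\le1$ such that, for all $g_j,\gamma_j\in M^1$ and $c_j\in\ell^\infty(\Lambda)$,
$$\Big\|\operatorname{Op}(\sigma)-\sum_{j=1}^nG_{c_j}^{g_j,\gamma_j}\Big\|_{M^p\to M^p}\ge C^{-1}n^{-\alpha-(1/2-\beta)}.$$

Thus the optimal exponent is $\alpha+\frac12-\beta$ whenever $\alpha\ge\beta+\delta$. On $L^2$, with $n\asymp N^{2d}$, the rates compare as follows.

| Symbol class | [1] | Theorem 1, up to logarithms | Lower bound |
|---|---|---|---|
| $M^{\infty,\infty}_s$, $s>2d$ | $N^{2d-s}$ | $N^{d-s}$ | $N^{d-s}$ |
| $M^{\infty,1}_s$, $s\ge d$ | $N^{-s}$ | $N^{-s-d}$ | $N^{-s-d}$ |
| $M^{\infty,1}_s$, $0<s<d$ | $N^{-s}$ | $N^{-2s}$ | $N^{-s-d}$ |

For $p=1,\infty$, Theorem 2 shows that (1) is optimal.

The gain comes from a different approximant, not from a better estimate of the truncation error. Its windows are found probabilistically, and the $c_j$ depend nonlinearly on $\sigma$. I do not determine whether the logarithm is needed, nor the optimal exponent when $\alpha<\beta+\delta$ and $1<p<\infty$. Mixed-norm modulation spaces are not treated.

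### Method

That random subspaces can beat truncation is Kashin's discovery for widths of Sobolev classes [4]. We reduce the problem to finite dimensions by dyadic blocks, as in Maiorov's discretization method. The dual problem is to detect a nearly low-rank matrix from $k$ linear measurements of each column.

Lee, Srinivasa, Junge and Romberg [5] treat *independent* Gaussian measurements of the columns, using the factorization norm that appears in Lemma 6. Gabor multipliers force all columns to be measured by shifts of the *same* $k$ vectors. Section 2 deals with this dependence. It uses Maurey's empirical method, length-squared column sampling [6], and decoupling in the spirit of Krahmer, Mendelson and Rauhut [7].

## 2. A finite-dimensional theorem

In this section all spaces are real and all constants are absolute. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and trace norms. The matrix with columns $X_\mu$ is $X=[X_\mu]$.

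Let $M\ge4$ be a power of two and put $L=\log M$. Let $U_\mu:\mathbb R^m\to\mathbb R^{m'}$, $\mu\in I$, be linear isometries, where $m,m',\#I\le M$. Define
$$T(y)=[U_\mu^\top y]_{\mu\in I}\qquad(y\in\mathbb R^{m'}).$$

**Theorem 3.** Suppose that $\|T(e_i)\|\le1$ for each standard basis vector $e_i$. For every $k\ge1$ there is a subspace $V\subset\mathbb R^m$, $\dim V\le k$, with the following property. For all $a_\mu\in\mathbb R^m$ with $|a_\mu|\le1$, there is a matrix $E\in\mathbb R^{m'\times I}$ such that
$$a_\mu-U_\mu^\top E_\mu\in V\quad(\mu\in I),\qquad \|E\|\le CL^8\sqrt{M/k}.$$

We use four standard facts. In (F1) and (F2) all dimensions are at most $M$. See [8] for these two, and [9] for the others.

**(F1)** For independent standard Gaussians or random signs $\xi_i$,
$$\mathbb E\Big\|\sum\xi_iB_i\Big\|\le C\sqrt L\Big(\sum\|B_i\|^2\Big)^{1/2}.$$
By symmetrization, the average of $J$ i.i.d. matrices of norm at most $b$ has expected distance at most $Cb\sqrt{L/J}$ from its mean.

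**(F2)** (Rudelson's inequality.) If $x_1,\dots,x_h$ are independent copies of $x$, with $|x|^2\le b$ and $\|\mathbb Exx^\top\|\le1$, then
$$\mathbb E\Big\|\frac1h\sum x_ix_i^\top-\mathbb Exx^\top\Big\|\le C\big(\sqrt{bL/h}+bL/h\big).$$

**(F3)** (Dual Sudakov inequality.) For any seminorm $\mathsf p$, the Euclidean unit ball contains an $\varepsilon$-net for $\mathsf p$ of log-cardinality at most $C(\mathbb E\,\mathsf p(\xi)/\varepsilon)^2$. Here $\xi$ is a standard Gaussian vector.

**(F4)** (Gaussian concentration.) If $\Psi_1,\dots,\Psi_J$ are $b$-Lipschitz functions of a standard Gaussian vector, then
$$\mathbb E\max_i\Psi_i\le\max_i\mathbb E\Psi_i+b\sqrt{2\log J}.$$

### 2.1 Families on which a Gaussian matrix is nearly isometric

The letters $t,t',\tau$ denote powers of two in $[1,M]$. For $a\in\mathbb R^{m\times I}$ put
$$|a|_t=\max\big(\|a\|_F,\sqrt t\,\|a\|\big).$$
A *$\rho$-box* is a set $\{a:a_\mu\in F_\mu\text{ for all }\mu\}$, where each $F_\mu\subset\mathbb R^m$ has at most $e^\rho$ elements. A set of matrices is *$(\rho,t)$-small* if it is covered by at most $e^{\rho t}$ such boxes.

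The difference set of two $(\rho,t)$-small sets is $(2\rho,t)$-small. A union of $J$ of them is $(\rho+\log J,t)$-small.

**Lemma 4.** Let $L\le\rho\le k$, and let $\mathcal P_t$ be $(\rho,t)$-small for each $t$. There is $\Gamma\in\mathbb R^{k\times m}$ such that, for all $t,t'$, $a\in\mathcal P_t$ and $b\in\mathcal P_{t'}$,
$$\big|k^{-1}\langle\Gamma a,\Gamma b\rangle-\langle a,b\rangle\big|\le C\sqrt{\rho/k}\;|a|_t|b|_{t'}.$$

*Proof.* In each box covering $\mathcal P_t$, discard $0$ and replace every other $a$ by $a/|a|_t$. Call the resulting set a cell of level $t$. Its elements satisfy $\|a\|_F\le1$ and $\|a\|\le t^{-1/2}$, and their $\mu$-th columns have at most $e^\rho$ directions. Maxima without a stated range are over all elements of all cells.

Let $\Gamma$ be a standard Gaussian matrix and put $H(\Gamma)=\max_a\|\Gamma a\|_F$. For one cell $\mathcal B$ of level $t$, the function $\max_{a\in\mathcal B}\|\Gamma a\|_F$ is $t^{-1/2}$-Lipschitz. It is bounded by the maximum of $|\Gamma x|$ over at most $Me^\rho$ unit vectors, so its mean is at most $\sqrt k+C\sqrt\rho$. Apply (F4) first to the at most $e^{\rho t}$ cells of level $t$, and then to the levels. This gives
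$$\mathbb EH\le C\sqrt k.\tag{2}$$

Let $\Gamma'$ be an independent copy of $\Gamma$. Then $G=(\Gamma+\Gamma')/\sqrt2$ and $G'=(\Gamma-\Gamma')/\sqrt2$ are independent standard Gaussian matrices, and
$$\langle\Gamma a,\Gamma b\rangle-\langle\Gamma'a,\Gamma'b\rangle=\langle Ga,G'b\rangle+\langle G'a,Gb\rangle .$$
By Jensen's inequality and symmetry,
$$\mathbb E\max_{a,b}|\langle\Gamma a,\Gamma b\rangle-k\langle a,b\rangle|\le4\,\mathbb E\max_{\operatorname{level}(b)\le\operatorname{level}(a)}|\langle Ga,G'b\rangle|.\tag{3}$$

Condition on $G'$. For cells $\mathcal B,\mathcal B'$ of levels $t\ge t'$, set
$$\Psi(G)=\max_{a\in\mathcal B,\,b\in\mathcal B'}|\langle Ga,G'b\rangle|.$$
This function is $t^{-1/2}H(G')$-Lipschitz. Moreover,
$$|\langle Ga_\mu,G'b_\mu\rangle|\le\eta\,|a_\mu|\,|G'b_\mu|,$$
where $\eta$ is the largest modulus of at most $Me^{2\rho}$ standard Gaussian variables, one for each $\mu$ and each pair of directions. Summing over $\mu$ and using Cauchy–Schwarz gives $\mathbb E_G\Psi\le C\sqrt\rho\,H(G')$.

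For given $t$ there are at most $Me^{2\rho t}$ such pairs of cells. Apply (F4) to these pairs and then to the levels $t$. The right side of (3) is therefore at most $C\sqrt\rho\,\mathbb EH$, which is at most $C\sqrt{\rho k}$ by (2). ∎

Given the sets $\mathcal P_t$, define
$$\|v\|_{\mathcal P}=\inf\Big\{\sum_i|c_i|\,|a_i|_{t_i}:\ v=\sum_ic_ia_i,\ a_i\in\mathcal P_{t_i}\Big\}.$$
This is a norm on the span of $\bigcup_t\mathcal P_t$. By bilinearity, the matrix $\Gamma$ of Lemma 4 satisfies
$$\Gamma v=0\quad\Longrightarrow\quad\|v\|_F^2\le C\sqrt{\rho/k}\,\|v\|_{\mathcal P}^2.\tag{4}$$

### 2.2 Decomposing shifted low-rank matrices

Fix a power of two $r\le M$, and put $\kappa=\sqrt{M/r}\ge1$.

**Lemma 5.** There are $(CL^2r,t)$-small sets $\mathcal P_t$ with the following property. Let $y_1,\dots,y_r\in\mathbb R^{m'}$ and $f_1,\dots,f_r\in\{\pm1\}^I$, and put
$$v=\frac1r\sum_{l=1}^rT(y_l)\operatorname{diag}(f_l),\qquad K=\max\Big(\kappa,\Big\|\frac1r\sum_{l=1}^rf_lf_l^\top\Big\|^{1/2}\Big).\tag{5}$$
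Then $\|v\|_{\mathcal P}\le CL^{5/2}K\max_l|y_l|$.

*Proof.* By homogeneity, assume $|y_l|\le1$ for all $l$.

**Step 1: discretizing the $y_l$.** We claim that there are sets $Z_\tau$ such that
$$\log\#Z_\tau\le CLM/\tau,\qquad |z|\le1,\quad\|T(z)\|\le\sqrt\tau\quad(z\in Z_\tau),\tag{6}$$
and such that the Euclidean unit ball lies in $4\sum_\tau\operatorname{conv}Z_\tau$.

By (F1), $\mathbb E\|T(\xi)\|\le C\sqrt{LM}$. So (F3) gives a $\sqrt\tau$-net of the unit ball for the seminorm $\|T(\cdot)\|$, of log-cardinality at most $CLM/\tau$. For $\tau=M$ we take the net $\{0\}$, which is allowed because $\|T(y)\|_F\le\sqrt M|y|$. If $y^{(\tau)}$ denotes a net point approximating $y$, then
$$y=(y-y^{(1)})+\sum_{\tau\ge2}\big(y^{(\tau/2)}-y^{(\tau)}\big).$$
For $\tau\ge2$, let $Z_\tau$ consist of the differences that occur here, divided by $4$.

The first term lies in the symmetric convex body $\{z:|z|\le2,\ \|T(z)\|\le1\}$. This body has a $\frac12$-net in its own norm with at most $5^M$ points, and it lies in twice the convex hull of that net. Let $Z_1$ be this net divided by $2$. The claim follows.

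There are at most $CL$ values of $\tau$. By convexity, it suffices to prove $\|v\|_{\mathcal P}\le CL^{3/2}K$ when all $y_l$ belong to a single $Z_\tau$. We assume this from now on.

**Step 2: the required approximations.** The $\mu$-th column of $v$ is $U_\mu^\top$ applied to the $\mu$-th column of $r^{-1}\sum_l y_lf_l^\top$. Hence
$$\|v\|_F\le r^{-1}\|[y_l]\|_F\,\|[f_l]\|\le K.$$
Also $\|v\|\le\sqrt\tau$ by (6). Put $t_*=M/\tau$ and $t_0=\max(1,t_*/r)$. The two bounds give $\|v\|\le K/\sqrt{t_0}$.

For $t_0\le t\le t_*$ we shall construct matrices $w_t$, with $w_{t_*}=v$, such that
$$\|w_t\|_F\le C\sqrt L\,K,\qquad\|v-w_t\|\le C\sqrt L\,K/\sqrt t.\tag{7}$$
Each $w_t$ will lie in a $(CL^2r,t)$-small set that depends on $\tau$ and $t$, but not on the $y_l$ or $f_l$.

This suffices. Let $\mathcal P_t$ be the union, over $\tau$, of these sets and of the difference sets containing $w_t-w_{t/2}$. It is $(CL^2r,t)$-small. In the identity
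$$v=w_{t_0}+\sum_{t_0<t\le t_*}(w_t-w_{t/2}),$$
there are at most $CL$ terms, and the term of index $t$ has $|\cdot|_t\le C\sqrt L\,K$.

Consider first $w_{t_*}=v$. By (6), there are at most $e^{CLrt_*}$ choices of $(y_l)$. Given this choice, each column of $v$ has at most $2^r$ possible values. So $w_{t_*}$ lies in a set of the required kind.

**Step 3: sampling the terms.** Let $t_0\le t<t_*$. Put
$$\varepsilon=K/\sqrt t,\qquad J=rt/t_*\in\{1,\dots,r\}.$$
Then $\tau/J\le\varepsilon^2$ and $M/J\le\varepsilon^2t_*$.

Let $u$ be the average of $J$ matrices drawn independently and uniformly from the $r$ matrices $T(y_l)\operatorname{diag}(f_l)$. By (F1), $\mathbb E\|u-v\|\le C\sqrt L\,\varepsilon$. By independence,
$$\mathbb E\|u\|_F^2\le K^2+M/J\le2\varepsilon^2t_*.$$
Using Markov's inequality, fix an outcome with
$$\|u-v\|\le C\sqrt L\,\varepsilon,\qquad\|u\|_F^2\le C\varepsilon^2t_*.\tag{8}$$
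Since $\|v\|_F\le\varepsilon\sqrt t$, the $(t+1)$-st singular value of $u$ satisfies
$$s_{t+1}(u)\le s_{t+1}(v)+\|u-v\|\le C\sqrt L\,\varepsilon.$$
If $u=0$, take $w_t=0$. Otherwise we reduce the Frobenius norm of $u$ by a projection that is determined by few of its columns.

**Step 4: sampling the columns.** Let $x$ equal $\|u\|_F\,u_\mu/|u_\mu|$ with probability $|u_\mu|^2/\|u\|_F^2$. Then $\mathbb Exx^\top=uu^\top$. By (8), the vector $(uu^\top+\varepsilon^2)^{-1/2}x$ satisfies the hypotheses of (F2) with $b=Ct_*$. Hence there are $h\le CLt_*$ samples for which $S=h^{-1}\sum_ix_ix_i^\top$ obeys
$$-\tfrac12(uu^\top+\varepsilon^2)\preceq S-uu^\top\preceq\tfrac12(uu^\top+\varepsilon^2).$$
Let $P$ be the orthogonal projection onto the span of $\min(t,m)$ leading eigenvectors of $S$, chosen by a fixed rule depending only on $S/\operatorname{tr}S$. Then
$$\|(1-P)u\|^2\le2s_{t+1}(S)+\varepsilon^2\le3s_{t+1}(u)^2+2\varepsilon^2\le CL\varepsilon^2.$$
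Set $w_t=Pu$. The last estimate and (8) give the second bound in (7). The first follows from
$$\|Pu\|_F\le\|v\|_F+\sqrt t\,\|u-v\|.$$

**Step 5: counting.** The $J$ sampled vectors from $Z_\tau$ can be chosen in at most $e^{CLt_*J}=e^{CLrt}$ ways. Given these vectors, the $\mu$-th column of $u$ is determined by $J$ signs.

Therefore $S/\operatorname{tr}S$, and hence $P$, is determined by $h$ column indices and $hJ$ signs. The number of possibilities is at most
$$(M2^J)^h\le e^{CL^2t_*J}=e^{CL^2rt}.$$
Once the sampled vectors and $P$ are fixed, each column of $w_t$ has at most $2^J\le e^r$ possible values. So $w_t$ lies in a fixed $(CL^2r,t)$-small set. ∎

From now on, $\mathcal P_t$ are the sets of Lemma 5.

**Lemma 6.** Suppose that $X=YF\in\mathbb R^{m'\times I}$, where $\|Y\|_F\le1$ and $|F_\mu|\le1$ for all $\mu$. If $\|X\|_F\le\kappa$, then $v=[U_\mu^\top X_\mu]$ satisfies $\|v\|_{\mathcal P}\le CL^{7/2}\kappa$.

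*Proof.* Define $B=\max\big(1,(FF^\top)^{1/2}/\kappa\big)$ by functional calculus, and replace $(Y,F)$ by $(YB,B^{-1}F)$. Since $B^2\preceq1+FF^\top/\kappa^2$, the new factors satisfy
$$\|Y\|_F^2\le2,\qquad\|F\|\le\kappa,\qquad|F_\mu|\le1.$$
Append the rows of $\operatorname{diag}\big(\sqrt{1-|F_\mu|^2}\big)$ to $F$, and append zero columns to $Y$. We still have $X=YF$. Now $\Sigma=F^\top F$ has unit diagonal and $\|\Sigma\|\le2\kappa^2$.

For a standard Gaussian vector $\xi$, put
$$y=\sqrt{\pi/2}\,Y\xi,\qquad f=\operatorname{sign}(F^\top\xi).$$
Then $\mathbb Eyf^\top=X$, so $\mathbb E\,T(y)\operatorname{diag}(f)=v$. Grothendieck's identity gives $\mathbb Eff^\top=\frac2\pi\arcsin\Sigma$, applied entrywise. The Taylor coefficients of $\frac2\pi\arcsin$ are nonnegative and sum to $1$. Entrywise multiplication by a positive semidefinite matrix with unit diagonal does not increase the operator norm. Hence $\|\mathbb Eff^\top\|\le2\kappa^2$.

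Take $r$ independent copies $(y_l,f_l)$ of $(y,f)$, and define $K$ as in (5). Applying (F2) to $f/(\sqrt2\kappa)$, with $b=h=r$, gives $\mathbb EK^2\le CL\kappa^2$. Gaussian concentration gives $\mathbb E\max_l|y_l|^2\le CL$. By Jensen's inequality, Lemma 5 and Cauchy–Schwarz,
$$\|v\|_{\mathcal P}\le CL^{5/2}\,\mathbb E\big(K\max_l|y_l|\big)\le CL^{7/2}\kappa.\qquad∎$$

### 2.3 Proof of Theorem 3

Let $C_0$ be a large constant. If $k\ge M$, take $V=\mathbb R^m$ and $E=0$. If $k<C_0L^{16}$, take $V=\{0\}$ and $E=[U_\mu a_\mu]$, which has norm at most $\sqrt M$.

Otherwise, let $r$ be the largest power of two not exceeding $k/(C_0L^{16})$. Then $\kappa\le CL^8\sqrt{M/k}$. Apply Lemma 4 with $\rho=CL^2r\le k$, and put
$$V=(\ker\Gamma)^\perp,\qquad\mathcal X=\{[U_\mu v_\mu]:v_\mu\in\ker\Gamma\text{ for all }\mu\}.$$

We first show that
$$X=YF\in\mathcal X,\quad\|Y\|_F\le1,\quad\max_\mu|F_\mu|\le1\quad\Longrightarrow\quad\|X\|_F\le\kappa.\tag{9}$$
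If this fails, scale $Y$ down so that $\|X\|_F=\kappa$. Then $v=[U_\mu^\top X_\mu]$ satisfies $\Gamma v=0$ and $\|v\|_F=\kappa$. By (4) and Lemma 6,
$$\kappa^2\le CL^8\sqrt{r/k}\,\kappa^2\le CC_0^{-1/2}\kappa^2,$$
with $C$ independent of $C_0$. This is impossible for large $C_0$, which proves (9).

Now let $X\in\mathcal X$ with $\|X\|_*=1$. The singular value decomposition gives $X=YF$ with $\|Y\|_F=\|F\|_F=1$. The space $\mathcal X$ is invariant under scaling of columns. Normalizing the nonzero columns of $F$ and applying (9) therefore gives
$$\sum_{F_\mu\ne0}|X_\mu|^2/|F_\mu|^2\le\kappa^2.$$
By Cauchy–Schwarz, $\sum_\mu|X_\mu|\le\kappa$.

Consequently, the functional $[U_\mu v_\mu]\mapsto\sum_\mu\langle a_\mu,v_\mu\rangle$ has norm at most $\kappa$ on $(\mathcal X,\|\cdot\|_*)$. By Hahn–Banach, it is represented by a matrix $E$ with $\|E\|\le\kappa$. This means that $a_\mu-U_\mu^\top E_\mu\perp\ker\Gamma$ for every $\mu$. ∎

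## 3. Proof of Theorem 1

Constants may now depend on $d,s,p,q,g,\Lambda$. Choose a basis of $\Lambda$, and let $Q_R$ be the set of lattice points whose coordinates $\nu^1,\dots,\nu^{2d}$ in this basis have modulus less than $R$.

Write $\pi(\mu)\pi(\nu)=\omega(\mu,\nu)\pi(\mu+\nu)$, where $\omega$ is a bicharacter. Define unitary operators on $\ell^2(\Lambda)$ by
$$W_\mu e_\nu=\omega(\mu,\nu)e_{\mu+\nu}.$$
They satisfy $W_\mu W_\nu=\omega(\mu,\nu)W_{\mu+\nu}$.

**Proposition 7.** Let $R$ be a power of two and let $k\ge1$. There is a subspace $V_{R,k}\subset\ell^2(Q_{2R})$ of dimension at most $k$ with the following property. If $a_\mu\in\ell^2(Q_R)$ and $\|a_\mu\|_2\le1$ for all $\mu\in\Lambda$, then there is a bounded family $b_\mu\in V_{R,k}$ such that
$$\big\|[W_\mu(a_\mu-b_\mu)]_{\mu\in\Lambda}\big\|_{\ell^p\to\ell^p}\le C\log^8(2R)\,(R^{2d})^{1/2+\beta}\,k^{-1/2}.$$

*Proof.* For $\mu\in I=Q_R$, let $U_\mu:\ell^2(Q_{2R})\to\ell^2(Q_{3R})$ be the restriction of $W_\mu$. Regard both spaces as real, so that $U_\mu^\top=U_\mu^*$. For $y=e_\lambda$ or $ie_\lambda$, the nonzero columns of $T(y)$ are unit vectors with disjoint supports. Hence Theorem 3 applies with $M=2(8R)^{2d}$ and gives a real subspace $V$.

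Put
$$\varphi(\nu)=\prod_{i=1}^{2d}\Big(1-\frac{|\nu^i|}{2R}\Big)_+,$$
and let $V_{R,k}$ be the complex span of $\varphi V$. The function $\varphi$ is supported in $Q_{2R}$ and is at least $2^{-2d}$ on $Q_R$.

Apply Theorem 3 to the vectors $a_\mu/\varphi$, $\mu\in Q_R$. We obtain $E$ such that
$$b_\mu:=a_\mu-\varphi\,U_\mu^*E_\mu\in V_{R,k}.$$
Viewing $E$ as a complex matrix increases its norm by at most a factor $\sqrt2$. So $\|E\|\le C\log^8(2R)R^dk^{-1/2}$.

The matrix $[W_\mu(a_\mu-b_\mu)]_{\mu\in Q_R}$ has entries $\varphi(\lambda-\mu)E_{\lambda\mu}$. Since $\varphi$ is the Fourier transform of a Fejér probability measure, this matrix is an average of matrices $D_1ED_2$ with $D_1,D_2$ diagonal and unitary. Its norm is therefore at most $\|E\|$.

Tile $\Lambda$ by translates $\mu_0+Q_R$, and apply this construction to $(a_{\mu_0+\mu})_{\mu\in Q_R}$ on each tile. Passing from $W_\mu$ to $W_{\mu_0+\mu}$ multiplies the block by $W_{\mu_0}$ on the left and by a diagonal unitary on the right. Thus the same subspace and the same bound work on every tile. The row supports $\mu_0+Q_{3R}$ have bounded overlap. This proves the assertion for $p=2$, and also the boundedness of $(b_\mu)$.

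Every row and column of the error matrix has at most $CR^{2d}$ nonzero entries. By Cauchy–Schwarz, its norms on $\ell^1$ and $\ell^\infty$ are at most $CR^d$ times its norm on $\ell^2$. Riesz–Thorin interpolation gives the remaining $p$. ∎

We now prove Theorem 1. Normalize $\|\sigma\|_{M^{\infty,q}_s}=1$.

**Reduction to matrices.** The coefficient map $C_g:M^p\to\ell^p$ and the synthesis map $C_g^*:\ell^p\to M^p$ are bounded [10, Chapter 12]. Since the frame is Parseval,
$$\operatorname{Op}(\sigma)=C_g^*AC_g,\qquad A_{\lambda\mu}=\langle\operatorname{Op}(\sigma)\pi(\mu)g,\pi(\lambda)g\rangle.$$
The almost diagonalization theorem of Gröchenig and of Gröchenig–Rzeszotnik [11, 12] gives a sequence $h$ with
$$|A_{\lambda\mu}|\le h(\lambda-\mu),\qquad\|\langle\cdot\rangle^sh\|_{\ell^q}\le C.\tag{10}$$
For $q=1,\infty$ these are Theorems 1 and 2 of [1]. Write $A=[W_\mu a_\mu]$, so that $|a_\mu(\nu)|\le h(\nu)$.

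Suppose that $(b_\mu)$ is a bounded family in a space with a basis $\psi_1,\dots,\psi_{n'}$ of finitely supported sequences, where $n'\le n$. Write $b_\mu=\sum_jc_j(\mu)\psi_j$. Then $c_j\in\ell^\infty$, and the identity $C_g^*W_\mu=\pi(\mu)C_g^*$ gives
$$C_g^*[W_\mu b_\mu]C_g=\sum_jG_{c_j}^{g,\gamma_j},\qquad\gamma_j=C_g^*\psi_j.$$
It therefore suffices to approximate $A$ on $\ell^p$ by such a matrix $[W_\mu b_\mu]$. We may assume that $n$ is large, since for bounded $n$ we can take $b_\mu=0$.

**The construction.** Let $R_0$ be the largest power of two with $\#Q_{R_0}\le n/4$. Let $R_1$ be the least power of two with $R_1^{2d}\ge n^{1+\theta/\alpha}$.

If $q\ge2$, put $\Omega=Q_{R_0}$. If $q<2$, let $\Omega$ consist of $Q_{R_0}$ and $\lfloor n/4\rfloor$ points at which $\langle\nu\rangle^sh(\nu)$ is largest. We treat $a_\mu$ in three parts.

* On $\Omega$, we reproduce $a_\mu$ exactly. This uses at most $n/2$ dimensions.
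* Consider the shells $\Delta_R=Q_R\setminus(Q_{R/2}\cup\Omega)$, for powers of two $R_0<R\le R_1$. Their number $J$ is at most $C\log n$. On each shell we use Proposition 7 with $k=\lfloor n/(2J)\rfloor$. This uses at most $n/2$ dimensions in total.
* We discard the rest.

If $q\ge2$, the resulting space does not depend on $\sigma$.

**The error.** By Schur's test, (10) and Hölder's inequality, the discarded part has norm at most
$$\sum_{\nu\notin Q_{R_1}}h(\nu)\le CR_1^{-2d\alpha}\le Cn^{-\alpha-\theta}.$$

Fix a shell and put $m=R^{2d}$. If $q\ge2$, Hölder's inequality gives
$$\|h1_{\Delta_R}\|_2\le CR^{-s}m^{1/2-1/q}.$$
If $q<2$, then $\langle\nu\rangle^sh(\nu)\le Cn^{-1/q}$ outside $\Omega$, so (10) gives
$$\|h1_{\Delta_R}\|_2\le CR^{-s}n^{1/2-1/q}.$$
In both cases,
$$\sup_\mu\|a_\mu1_{\Delta_R}\|_2\le Cm^{-\alpha-1/2}(m/n)^\delta.$$
By Proposition 7, this shell contributes an error of at most
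$$C(\log n)^{17/2}\,n^{-\alpha-(1/2-\beta)}\,(m/n)^{\beta+\delta-\alpha}.\tag{11}$$

We have $C^{-1}\le m/n\le Cn^{\theta/\alpha}$. If $\alpha\ge\beta+\delta$, the last factor in (11) is bounded and $\theta=\frac12-\beta$. Otherwise that factor is at most
$$Cn^{\theta(\beta+\delta)/\alpha-\theta}=Cn^{1/2-\beta-\theta}.$$
In either case (11) is at most $C(\log n)^{17/2}n^{-\alpha-\theta}$. Summing over the $J\le C\log n$ shells proves Theorem 1. ∎

## 4. Proof of Theorem 2

Let $\Lambda^\circ$ be the adjoint lattice, consisting of those $z$ for which $\pi(z)$ commutes with all $\pi(\lambda)$, $\lambda\in\Lambda$. Choose $Z\subset\Lambda^\circ$ with $\#Z=2n$ and $|z|\le Cn^{1/(2d)}$ on $Z$. Put
$$\mathbb D=\{w\in\mathbb C^Z:\|w\|_\infty\le1\},\qquad A_w=\sum_{z\in Z}w_z\pi(z).$$

**An operator that locally resembles every $A_w$.** Let $(w^{(i)})$ be a sequence in $\mathbb D$ having every point of $\mathbb D$ as a limit point. Choose points $\lambda_i=(x_i,\xi_i)\in\Lambda$ and smooth functions $0\le\chi_i\le1$ on $\mathbb R^d$ with disjoint supports, such that $\chi_i=1$ on the ball $B(x_i,i)$ and the derivatives of each order are bounded uniformly in $i$. Set
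$$\phi_z=\sum_iw_z^{(i)}\chi_i,\qquad\sigma(x,\xi)=\sum_{z\in Z}\phi_z(x)e^{2\pi i(z_2\cdot x-z_1\cdot\xi)}.$$
Then $A:=\operatorname{Op}(\sigma)=\sum_z\phi_z\pi(z)$. For every $K$, integration by parts gives
$$\sup_u|V_\Phi\sigma(u,\zeta)|\le C_K\sum_{z\in Z}\langle\zeta-(z_2,-z_1)\rangle^{-K}.$$
Since $Z$ is a subset of a fixed lattice, it follows that
$$\|\sigma\|_{M^{\infty,q}_s}\le Cn^{s/(2d)+1/q}=Cn^{\alpha+1}.\tag{12}$$

Write $S^\lambda=\pi(\lambda)^*S\pi(\lambda)$. This conjugation preserves the operator norm on $M^p$. If $w^{(i)}\to w$ along a subsequence, then along that subsequence $A^{\lambda_i+\lambda}\to A_w$ strongly on $L^2$, for each fixed $\lambda\in\Lambda$.

**Test functionals.** Define $\mathcal L(S)\in\mathbb C^Z$ by
$$\mathcal L(S)_z=\|g\|_2^{-2}\begin{cases}\langle Sg,\pi(z)g\rangle,&p\le2,\\ \langle S\pi(z)^*g,g\rangle,&p>2.\end{cases}$$
By the Wexler–Raz relations, the vectors $\pi(z)g$, $z\in\Lambda^\circ$, are orthogonal. Hence $\mathcal L(A_w)=w$. Put $r=\min(p,p')$, so that $1/r=\frac12+\beta$. Boundedness of the coefficient and synthesis maps on $\Lambda^\circ$ gives
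$$\|\mathcal L(S)\|_r\le C\|S\|_{M^p\to M^p}.\tag{13}$$

**Averaging.** Let $B=\sum_{j=1}^nG_{c_j}^{g_j,\gamma_j}$. Let $u_{j,\mu}$ be the image under $\mathcal L$ of the rank-one operator $\langle\cdot,\pi(\mu)g_j\rangle\pi(\mu)\gamma_j$. By Cauchy–Schwarz, these vectors are absolutely summable in $\mu$, and
$$\mathcal L(B^\lambda)=\sum_{j,\mu}c_j(\mu+\lambda)\,u_{j,\mu}.$$
Let $\mathcal U$ be the span of the $n$ vectors $\sum_\mu u_{j,\mu}$.

Average over $\lambda\in\lambda_i+Q_R$. For fixed $\mu$, the averages of $c_j(\mu+\lambda)$ and of $c_j(\lambda)$ differ by $o(1)$ as $R\to\infty$, uniformly in $i$. By dominated convergence, the average of $\mathcal L(B^\lambda)$ is within $o(1)$ of $\mathcal U$, uniformly in $i$.

Apply (13) to $(A-B)^\lambda$ and average. First let $i\to\infty$ along a subsequence with $w^{(i)}\to w$, and then let $R\to\infty$. We obtain
$$\operatorname{dist}_{\ell^r}(w,\mathcal U)\le C\|A-B\|_{M^p\to M^p}\qquad\text{for all }w\in\mathbb D.\tag{14}$$

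**A width estimate.** We finish with the classical extreme-point argument for widths of cubes. Let $w$ be an extreme point of $\mathbb D\cap\mathcal U^\perp$. At least $n$ coordinates of $w$ have modulus one. Otherwise more than $n$ coordinates would have modulus less than one, and $\mathcal U^\perp$ would contain a nonzero vector supported on them, contradicting extremality.

For every $u\in\mathcal U$, we therefore have
$$n\le\|w\|_2^2=\langle w-u,w\rangle\le\|w-u\|_r\,(2n)^{1-1/r}.$$
By (14), $\|A-B\|_{M^p\to M^p}\ge C^{-1}n^{1/2+\beta}$. Dividing by the bound in (12) proves Theorem 2. ∎
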